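\documentclass[12pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Discrete minimisers stay bounded and converge]{A short proof that
  discrete minimisers of the interaction energy stay bounded and converge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 35A15, 82B21.}

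\begin{abstract}
  We give a short, elementary proof of a theorem of Ca\~nizo and
  Patacchini: as the number of particles grows, minimisers of the
  discrete interaction energy remain bounded and accumulate at continuum
  minimisers if the potential is unstable, and their diameter diverges
  if it is strictly stable. The main step is to select, inside a
  minimiser, the group of particles with the least energy per particle.
  No regularity theory or Euler--Lagrange estimate is used. As a result
  the theorem extends to all locally integrable singularities, and
  strict stability can be weakened to stability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $N \geq 2$ identical particles of mass $1/N$ occupy the positions
$\bX = (x_1,\dots,x_N) \in \R^{Nd}$, and let them interact in pairs
through a potential $W \colon \R^d \to \R \cup \{+\infty\}$, measurable
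and bounded below. The \emph{discrete interaction energy} of the
configuration $\bX$ is
\[
  E_N(\bX) := \frac{1}{2N^2} \sum_{i \neq j} W(x_i - x_j),
\]
the sum being over ordered pairs. Its counterpart on the set $\cP(\R^d)$
of Borel probability measures is the \emph{continuum interaction energy}
\[
  E(\rho) := \frac12 \iint W(x-y) \dd\rho(x) \dd\rho(y).
\]
Global minimisers of $E_N$ and of $E$ are called \emph{discrete} and
\emph{continuum minimisers}. Whether the former resemble the latter for
large $N$ depends on how $E$ compares with the value of $W$ at infinity.

\begin{defn}[Instability]
  Suppose that $W(x)$ has a limit $W_\infty \in \R \cup \{+\infty\}$ as
  $|x| \to \infty$. The potential is \emph{unstable} if
  $E(\rho) < W_\infty/2$ for some $\rho \in \cP(\R^d)$, and
  \emph{stable} otherwise. It is \emph{strictly stable} if
  $E(\rho) > W_\infty/2$ for every $\rho \in \cP(\R^d)$.
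\end{defn}

We write $\diam \bX := \max_{i,j} |x_i - x_j|$, and we associate with
$\bX$ the empirical measure $\mu_{\bX} := \frac1N \sum_i \delta_{x_i}$.
\emph{Narrow} convergence of measures means convergence of the integrals
of all bounded continuous functions. The hypotheses of the following
theorem are listed in Section \ref{sec:hyp}.

\begin{thm}[Main result]
  \label{thm:main}
  Let $W$ satisfy Hypotheses \ref{hyp:basic} and \ref{hyp:tail}. Then
  $E_N$ attains its minimum on $\R^{Nd}$ for every $N \geq 2$. Moreover,
  let $\bX_N$ be any minimiser of $E_N$ for each $N \geq 2$.
  \begin{enumerate}
  \item\label{it:unstable} If $W$ is unstable, then
    $\sup_N \diam \bX_N < \infty$. After suitable translations, a
    subsequence of $(\mu_{\bX_N})$ converges narrowly to a minimiser of
    $E$ on $\cP(\R^d)$.
  \item\label{it:stable} If $W$ is stable, and in particular if it is
    strictly stable, then $\diam \bX_N \to \infty$ as $N \to \infty$.
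  \end{enumerate}
\end{thm}

This contains the main theorem of Ca\~nizo and Patacchini
\cite[Theorem 1.2]{CP}, whose assumptions imply ours, and our purpose is
to give a simpler proof of it. The simplification also widens the scope.
Part \eqref{it:stable} includes the stable but not strictly stable case,
which is left aside in \cite{CP}, and no particular behaviour of $W$ at
the origin is prescribed. For example, part \eqref{it:unstable} applies
to the power laws
\[
  W(x) = \frac{|x|^a}{a} - \frac{|x|^b}{b}, \qquad -d < b < a,
\]
where $|x|^0/0$ stands for $\log|x|$ and $W(0)$ is defined as a limit.
These are unstable because $W_\infty = +\infty$ when $a \geq 0$, while
for $a < 0$ we have $W_\infty = 0$ and the uniform measure on a large
ball has negative energy. The range $-d < b \leq 2-d$ is outside the
scope of \cite{CP}, where the theorem was expected to extend to such
singularities. To our knowledge the diameter bound is new in this range.

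\medskip
\noindent\textbf{Previous results and motivation.}
Stability notions of this kind come from statistical mechanics
\cite{Ruelle}. Their effect on the size of a swarm was observed
numerically in \cite{DCBC}, and they govern the existence of continuum
minimisers \cite{CCP,SST}. For power laws with $b \geq 1$, boundedness
and convergence of discrete minimisers were proved by Carrillo, Chipot
and Huang \cite{CCH}. We refer to \cite{CR} for a review.

The proof in \cite{CP} shows that the potential felt by a particle of a
minimiser is nearly the same for all particles. For singular $W$ this
rests on a discrete Morrey-type regularity theory, modelled on
\cite{BCLR}, and on pointwise bounds for $W$ and $\nabla W$. The limit
is then identified by $\Gamma$-convergence, using an explicit recovery
sequence and the existence and regularity of continuum minimisers.

The closest later work that we know of is by Carazzato, Pratelli and
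Topaloglu \cite{CPT}. They prove $\Gamma$-convergence under Hypothesis
\ref{hyp:basic} alone. For unstable potentials they deduce, by
concentration-compactness, that almost minimising configurations
accumulate at continuum minimisers up to translations. Thus the
convergence statement in Theorem \ref{thm:main} is already known in this
generality. Narrow convergence, however, does not prevent $o(N)$
particles from escaping, and so it gives no bound on the diameter. The
argument below yields convergence and the diameter bound together, and
it uses no result from the papers above.

\medskip
\noindent\textbf{Strategy of proof.}
Let $W$ be unstable. After adding a constant we have
$\inf E < 0 < W_\infty$. Instead of estimating the potential at every
particle of a minimiser, we select the subset of particles with the
least energy per particle, which we call the \emph{core}. The proof then
has three steps.
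\begin{itemize}
\item The core cannot be improved by deleting a particle or by splitting
  it in two. This alone bounds its diameter.
\item The core contains all but $o(N)$ particles, since otherwise its
  limit would have energy below $\inf E$. The same inequality shows that
  the limit is a continuum minimiser.
\item No particle is far from the core. Otherwise, moving all distant
  particles to random positions in a fixed ball would lower the expected
  energy. This averaging is the reason why local integrability is
  enough.
\end{itemize}

Several ingredients are borrowed. That a densest subgraph has large
minimum degree is a standard observation in graph theory (compare
\cite[Proposition 1.2.2]{Diestel}), and so is the bound on the diameter
of a connected graph by its minimum degree \cite{EPPT}. Bounding the size
of a minimiser by finding a fixed mass near each of its points and
excluding gaps is the method of \cite{CCP,CP}. Existence of discrete
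minimisers follows from the usual binding argument; see
\cite[Section 1.2]{BL}. Lemma \ref{lem:compare} is the classical
comparison of transfinite diameter and energy, going back to Fekete,
P\'olya, Szeg\H{o} and Choquet; see \cite{FN}, and also \cite{CPT}. What
we add is the use of the core in this problem, together with the
resampling in the third step. We do not recover the regularity and
$\Gamma$-convergence results of \cite{CP}, which are of independent
interest but are not needed for Theorem \ref{thm:main}.

\medskip
Section \ref{sec:hyp} contains the hypotheses and notation. In Section
\ref{sec:discrete} we work with a fixed number of particles, and in
Section \ref{sec:limit} we let $N \to \infty$ and prove Theorem
\ref{thm:main}. The proof of Lemma \ref{lem:compare} is recalled in
Section \ref{sec:compare}.

\section{Preliminaries and hypotheses}
\label{sec:hyp}

We denote by $B_r(z)$ the open ball of radius $r$ about $z$, and by
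$\overline{B}_r$ the closed ball of radius $r$ about the origin. Our
first assumption is the same as in \cite{CP}.

\begin{hyp}
  \label{hyp:basic}
  $W \colon \R^d \to \R \cup \{+\infty\}$ is lower semicontinuous and
  locally integrable, and $W \geq -M$ for some constant $M > 0$.
\end{hyp}

The second is a weak form of attraction at long range.

\begin{hyp}
  \label{hyp:tail}
  $W(-x) = W(x)$ for all $x$, the limit
  $W_\infty \in \R \cup \{+\infty\}$ exists, and there is $R > 0$ such
  that $W(x) < W_\infty$ whenever $|x| \geq R$.
\end{hyp}

In \cite{CP} the last condition is replaced by the requirement that $W$
be radially strictly increasing outside a ball. That is stronger, since
it gives $W(x) < W(2x) \leq W_\infty$ for large $|x|$. The third
hypothesis of \cite{CP}, which asks that $W$ be either continuous or have
a controlled singularity milder than the Newtonian one, is not needed
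here. Hypotheses \ref{hyp:basic} and \ref{hyp:tail} are in force from
now on.

Given a configuration $\bX$ and disjoint sets of indices $A$ and $B$, put
\[
  H(A) := \sum_{i,j \in A,\ i<j} W(x_i - x_j),
  \qquad
  H(A,B) := \sum_{i \in A} \sum_{j \in B} W(x_i - x_j).
\]
Then $H(\{1,\dots,N\}) = N^2 E_N(\bX)$ and
$H(A \cup B) = H(A) + H(B) + H(A,B)$. If $E_N(\bX)$ is finite, then so
is every term of these sums, because $W$ is bounded below.

By local integrability the uniform probability measure on a ball has
finite energy. Hence
\[
  E_* := \inf_{\rho \in \cP(\R^d)} E(\rho)
\]
is a real number, and $W$ is unstable exactly when $2E_* < W_\infty$.
The following two facts are all we need in order to pass between $E_N$
and $E$. They are proved in Section \ref{sec:compare}.

\begin{lem}
  \label{lem:compare}
  \leavevmode
  \begin{enumerate}
  \item\label{it:upper} $\inf E_N \leq (1 - 1/N) E_*$ for every
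    $N \geq 2$.
  \item\label{it:lower} Let $\bY_k$ be a configuration of $n_k$
    particles in a fixed ball $\overline{B}_K$, with $n_k \to \infty$.
    Along a subsequence, $\mu_{\bY_k}$ converges narrowly to some
    $\rho \in \cP(\R^d)$ supported in $\overline{B}_K$, and
    $E(\rho) \leq \liminf_k E_{n_k}(\bY_k)$.
  \end{enumerate}
\end{lem}

\section{Properties of discrete minimisers}
\label{sec:discrete}

\subsection{Existence}

We begin with the first assertion of Theorem \ref{thm:main}.

\begin{lem}
  \label{lem:existence}
  For every $N \geq 2$ the energy $E_N$ has a minimiser on $\R^{Nd}$.
\end{lem}

\begin{proof}
  Let $h_N := N^2 \inf E_N$, which is finite by Lemma
  \ref{lem:compare}\eqref{it:upper}, and let $h_1 := 0$. We argue by
  induction, assuming that $h_n$ is attained for $1 \leq n < N$. Placing
  optimal configurations of $n$ and of $N-n$ particles at distance at
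  least $R$ from each other gives
  \begin{equation}
    \label{eq:binding}
    h_N < h_n + h_{N-n} + n(N-n) W_\infty
    \qquad \text{for $1 \leq n < N$.}
  \end{equation}
  Take a minimising sequence for $E_N$ with $x_1 = 0$. Along a
  subsequence, each particle either converges or tends to infinity. Let
  $A \ni 1$ index the convergent particles, let $B$ index the others,
  and put $n := |A|$. If $n < N$, then $H(A) \geq h_n$,
  $H(B) \geq h_{N-n}$ and $H(A,B) \to n(N-n)W_\infty$, contradicting
  \eqref{eq:binding}. So all particles converge, and the limit is a
  minimiser by lower semicontinuity.
\end{proof}

\subsection{The core of a configuration}

The next lemma is the main step. It applies to every configuration of
negative energy, whether or not it is a minimiser.

\begin{lem}
  \label{lem:core}
  Suppose that $W(x) > 0$ for $|x| \geq r$, where $r > 0$, and let
  $\bX \in \R^{Nd}$ satisfy $E_N(\bX) \leq -c$ for some $c > 0$. Then
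  there is a set $S \subset \{1,\dots,N\}$ such that
  \[
    \frac{H(S)}{|S|} \leq N E_N(\bX),
    \qquad
    |S| \geq \frac{cN}{M},
    \qquad
    \max_{i,j \in S} |x_i - x_j| \leq \frac{3Mr}{c}.
  \]
\end{lem}

\begin{proof}
  Choose a nonempty set $S$ for which $\lambda := H(S)/|S|$ is least.
  Thus $H(A) \geq \lambda |A|$ for every set of indices $A$. Taking all
  indices gives $\lambda \leq N E_N(\bX) \leq -cN$, which includes the
  first claim. Make $S$ into a graph by joining $i \neq j$ when
  $|x_i - x_j| < r$.

  \emph{Every vertex has at least $cN/M$ neighbours.} Indeed, for
  $i \in S$,
  \[
    \sum_{j \in S \setminus \{i\}} W(x_i - x_j)
    = H(S) - H(S \setminus \{i\})
    \leq \lambda |S| - \lambda (|S|-1) = \lambda \leq -cN.
  \]
  In this sum each neighbour of $i$ contributes at least $-M$, and all
  other terms are positive. In particular $|S| \geq cN/M$.

  \emph{The graph is connected.} If $S$ were split into nonempty sets
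  $A$ and $B$ with no edge between them, then $H(A,B) > 0$, and we would
  get $H(S) > H(A) + H(B) \geq \lambda |S| = H(S)$.

  Now join two given vertices by a shortest path $i_0, \dots, i_\ell$.
  No two of $i_0, i_3, i_6, \dots$ have a common neighbour, or the path
  could be shortened. There are more than $\ell/3$ of these vertices, so
  $(\ell/3)(cN/M) \leq N$. Therefore
  $|x_{i_0} - x_{i_\ell}| \leq \ell r \leq 3Mr/c$.
\end{proof}

\subsection{Diameter estimate}

We now show that if most of a minimiser lies in a given ball, then all of
it lies in a larger one.

\begin{lem}
  \label{lem:confine}
  For every $K > 0$ there are $L > K$ and $\theta \in (0,1)$, depending
  only on $K$ and $W$, with the following property. If a minimiser $\bX$
  of $E_N$ has more than $\theta N$ particles in $\overline{B}_K$, then
  all its particles are in $\overline{B}_L$.
\end{lem}

\begin{proof}
  Let $\nu$ be the uniform probability measure on a ball $B_1(z)$ with
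  $|z| = K+R+1$, and let
  \[
    U(x) := \int W(x-y) \dd\nu(y).
  \]
  This is the average of $W$ over $B_1(x-z)$, so it is finite and
  continuous by local integrability. By Hypothesis \ref{hyp:tail} we
  have $U < W_\infty$ on $\overline{B}_K$, and hence
  $w := \max_{\overline{B}_K} U < W_\infty$. We can therefore fix
  $\delta > 0$ and $L > K$ such that
  \[
    W(x) \geq w + \delta \qquad \text{for $|x| \geq L-K$.}
  \]
  Set $C := M + \max\{0,\, 2E(\nu),\, \max_{\overline{B}_L} U\}$ and
  $\theta := C/(C+\delta)$.

  Let $S := \{i : |x_i| \leq K\}$ and $T := \{i : |x_i| > L\}$. Replace
  the particles indexed by $T$ with independent random points of law
  $\nu$. Only the pairs $\{i,j\}$ with an index $i \in T$ are affected,
  and the expected change in the term $W(x_i - x_j)$ is
  \[
    \begin{cases}
      U(x_j) - W(x_i - x_j) \leq -\delta & \text{if $j \in S$,} \\
      U(x_j) - W(x_i - x_j) \leq C & \text{if $j \notin S \cup T$,} \\
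      2E(\nu) - W(x_i - x_j) \leq C & \text{if $j \in T$.}
    \end{cases}
  \]
  There are $|T|\,|S|$ pairs of the first kind and at most
  $|T|(N - |S|)$ of the other two kinds together. Since $\bX$ is a
  minimiser, the expected total change is nonnegative, so
  \[
    0 \leq |T| \bigl( C(N - |S|) - \delta |S| \bigr)
      = |T|\,(C + \delta)\,(\theta N - |S|).
  \]
  As $|S| > \theta N$, the set $T$ is empty.
\end{proof}

\section{Many-particle limit}
\label{sec:limit}

Throughout this section $\bX_N$ is a minimiser of $E_N$ for each
$N \geq 2$.

\subsection{Convergence and boundedness in the unstable case}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:unstable}]
  Adding a constant to $W$ shifts each of $E$ and $E_N$ by a constant,
  so it affects neither the minimisers nor the hypotheses (apart from
  the value of $M$). Since $2E_* < W_\infty$, we may thus assume that
  \[
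    E_* < 0 < W_\infty.
  \]
  Fix $r > 0$ with $W(x) > 0$ for $|x| \geq r$, and put $c := -E_*/2$
  and $K := 3Mr/c$. By Lemma \ref{lem:compare}\eqref{it:upper} we have
  $E_N(\bX_N) \leq (1-1/N)E_* \leq -c$. Lemma \ref{lem:core} then gives
  a subconfiguration $\bY_N$ of $\bX_N$, with $n_N \geq cN/M$ particles
  and diameter at most $K$, such that
  \begin{equation}
    \label{eq:core-energy}
    E_{n_N}(\bY_N) \leq \frac{N}{n_N} E_N(\bX_N)
    \leq \frac{N-1}{n_N} E_*.
  \end{equation}
  Translate $\bX_N$ so that $\bY_N$ lies in $\overline{B}_K$.

  Let $t := \liminf_N n_N/N \in (0,1]$, and take a subsequence along
  which $n_N/N \to t$. By Lemma \ref{lem:compare}\eqref{it:lower} and
  \eqref{eq:core-energy}, along a further subsequence $\mu_{\bY_N}$
  converges narrowly to some $\rho \in \cP(\R^d)$ with
  \[
    E_* \leq E(\rho) \leq \frac{E_*}{t}.
  \]
  Because $E_* < 0$ and $t \leq 1$, this forces $t = 1$ and
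  $E(\rho) = E_*$. Hence $\rho$ is a continuum minimiser, and
  $n_N/N \to 1$ along the whole sequence. The total variation of
  $\mu_{\bX_N} - \mu_{\bY_N}$ is at most $2(1 - n_N/N)$, so
  $\mu_{\bX_N}$ also converges narrowly to $\rho$ along the subsequence.

  Finally, let $L$ and $\theta$ be given by Lemma \ref{lem:confine}. For
  all but finitely many $N$ we have $n_N > \theta N$, and therefore
  $\diam \bX_N \leq 2L$. Thus $\sup_N \diam \bX_N < \infty$.
\end{proof}

\begin{rem}
  As in \cite{CP}, the bound can be taken to depend on $W$ only. The
  proof of Lemma \ref{lem:existence} shows that, for fixed $N$, every
  sequence of minimisers with $x_1 = 0$ has a convergent subsequence.
  So the supremum $D_N$ of the diameters of all minimisers of $E_N$ is
  finite. Choosing $\bX_N$ with $\diam \bX_N \geq D_N - 1$ in Theorem
  \ref{thm:main}\eqref{it:unstable} gives $\sup_N D_N < \infty$.
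\end{rem}

\subsection{Unbounded growth in the stable case}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:stable}]
  Stability means that $W_\infty \leq 2E_*$; in particular $W_\infty$ is
  finite. Suppose that $\diam \bX_N$ is bounded along a subsequence.
  After translations, the two parts of Lemma \ref{lem:compare} give a
  compactly supported $\rho \in \cP(\R^d)$ with $E(\rho) \leq E_*$. Let
  $\rho'$ be a translate of $\rho$ whose support is at distance at least
  $R$ from that of $\rho$. By Hypothesis \ref{hyp:tail},
  \[
    E\Bigl(\frac{\rho + \rho'}{2}\Bigr)
    = \frac12 E(\rho) + \frac14 \iint W(x-y) \dd\rho(x) \dd\rho'(y)
    < \frac12 E_* + \frac14 W_\infty \leq E_*.
  \]
  This contradicts the definition of $E_*$.
\end{proof}

\section{Comparison of the discrete and continuum energies}
\label{sec:compare}

For completeness we include the classical argument behind Lemma
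\ref{lem:compare}.

\begin{proof}[Proof of Lemma \ref{lem:compare}]
  \eqref{it:upper} For any $\rho \in \cP(\R^d)$, each of the $N(N-1)$
  terms $W(x_i - x_j)$ has integral $2E(\rho)$ with respect to
  $\rho^{\otimes N}$. Hence
  \[
    \inf E_N \leq \int E_N \dd\rho^{\otimes N}
    = \Bigl(1 - \frac1N\Bigr) E(\rho),
  \]
  and we take the infimum over $\rho$.

  \eqref{it:lower} The probability measures on $\overline{B}_K$ form a
  sequentially compact set for narrow convergence. So along a
  subsequence $\mu_k := \mu_{\bY_k}$ converges to some $\rho$ supported
  in $\overline{B}_K$, and then $\mu_k \otimes \mu_k$ converges narrowly
  to $\rho \otimes \rho$. Since $W$ is lower semicontinuous and bounded
  below, the bounded Lipschitz functions
  \[
    W_m(x) := \min\Bigl\{ m,\ \inf_{y \in \R^d}
      \bigl( W(y) + m|x-y| \bigr) \Bigr\}, \qquad m = 1, 2, \dots,
  \]
  increase pointwise to $W$. Replacing $W$ by $W_m$ and accounting for
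  the $n_k$ diagonal terms, we find
  \[
    E_{n_k}(\bY_k) \geq
    \frac12 \iint W_m(x-y) \dd\mu_k(x) \dd\mu_k(y) - \frac{m}{2n_k}.
  \]
  Let $k \to \infty$, and then let $m \to \infty$ using monotone
  convergence. This gives $\liminf_k E_{n_k}(\bY_k) \geq E(\rho)$.
\end{proof}

\end{document}
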